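\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[Liouville solutions concave in one direction]
{Entire solutions of the Liouville equation that are concave in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Liouville equation, De Giorgi conjecture, one-dimensional symmetry,
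concentration on a hypersurface, resonance}

\begin{document}
\begin{abstract}
Concave entire solutions of $-\Delta u=e^{2u}$ are known to be
one-dimensional in every dimension. We study the literal counterpart of
De Giorgi's conjecture for this equation, in which a single derivative
$u_{x_n}$ is assumed to be bounded and monotone in $x_n$. We prove that the
answer depends on the dimension: such solutions are one-dimensional if $n=2$,
and there are counterexamples for all $n\ge41$. The counterexamples
concentrate on a hyperbolic paraboloid. Their construction is resonant, but
it needs no gap condition on the small parameter.
\end{abstract}
\maketitle

\section{Introduction}
The Liouville equation
\begin{equation}\label{eq:L}
 -\Delta u=e^{2u}\qquad\text{in }\R^n
\end{equation}
describes conformal metrics of curvature one when $n=2$, and an isothermal
self-gravitating gas when $n=3$. It has many entire solutions. Much work,
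including the finite-mass theorem of Chen and Li \cite{CL}, has gone into
conditions that single out the symmetric ones. The one-dimensional solutions
are obtained from $\log\sech x_n$ by rigid motions and by the scaling
$u\mapsto u(\lambda\,\cdot)+\log\lambda$. They are concave, and we ask how
much concavity is needed to characterize them.

\subsection{Concavity and the conjecture of De Giorgi}
De Giorgi \cite{DG} conjectured that, for $n\le8$, a bounded solution of the
Allen--Cahn equation which is monotone in $x_n$ depends on one variable only.
This was shown for $n=2$ in \cite{GG}, for $n=3$ in \cite{AC}, and for
$n\le8$ by Savin \cite{Savin} when the solution tends to $\pm1$ as
$x_n\to\pm\infty$. The recent preprint \cite{OAI} removes the limit
condition. For $n\ge9$ the statement is false, by the construction of
del Pino, Kowalczyk and Wei \cite{DKW11}.

The derivative of $\log\sech x_n$ is $-\tanh x_n$, a rescaled Allen--Cahn
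layer. This observation led Li and Xu \cite{LX} and Eremenko, Gui, Li and Xu
\cite{EGLX} to look for an analogue of De Giorgi's conjecture for
\eqref{eq:L}, with a sign condition on second derivatives. They imposed this
condition on the whole Hessian. Concave solutions were shown to be
one-dimensional in \cite{EGLX} when they have a maximum point, by Bergweiler,
Eremenko and Langley \cite{BEL} when $n=2$, and finally by Gui, Li, Wang and
Xu \cite{GLWX} in general. Under this hypothesis, therefore, the dimension
plays no role.

De Giorgi's hypothesis, however, involves one direction only. If we require
of $-u_{x_n}$ exactly what he requires of the Allen--Cahn solution, we arrive
at the following problem.

\begin{question}
Let $u$ solve \eqref{eq:L}. If $u_{x_n}$ is bounded and $u_{x_nx_n}<0$, must
$u$ be one-dimensional?
\end{question}

We know of no earlier result on this form of the problem. The constant rank
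theorem used in \cite{EGLX} and the recession directions used in \cite{GLWX}
both require concavity in all variables. The nonexistence theorem for stable
solutions \cite{Farina} does not apply either, since $u_{x_n}$ is allowed to
change sign.

\subsection{Main results}
We show that the answer depends on the dimension, as it does for the
Allen--Cahn equation. Our main theorem is the counterpart of \cite{DKW11}.

\begin{theorem}\label{thm:main}
Let $n\ge41$ and $\delta>0$. Equation \eqref{eq:L} has a smooth solution
which is not one-dimensional and satisfies
\[
 u_{x_nx_n}<0,\qquad D^2u\le\delta I\quad\text{in }\R^n,\qquad
 \lim_{x_n\to\pm\infty}u_{x_n}(x',x_n)=\mp1\quad\text{for all }x'.
\]
\end{theorem}

In particular $|u_{x_n}|<1$, and the analogue of Savin's limit condition
holds. The theorem also shows that the result of \cite{GLWX} is lost when
concavity is kept in one direction and relaxed by an arbitrarily small amount
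in the others. In the plane the answer is positive, and the proof is short.

\begin{theorem}\label{thm:plane}
Let $u$ solve \eqref{eq:L} in $\R^2$. If $u_{x_2}$ is bounded and
$u_{x_2x_2}\le0$, then $u$ is one-dimensional.
\end{theorem}

We do not settle the dimensions $3\le n\le40$, and we do not expect $41$ to
be optimal; see Remark~\ref{rem:dimension}.

To describe the solutions, write points of $\R^{41}$ as $X=(z,t)$ with
$z=(x,y)\in\R^{20}\times\R^{20}$, and put
\begin{equation}\label{eq:notation}
 H=\tfrac12(|x|^2-|y|^2),\quad \ell=t+H,\quad
 \rho=|\nabla\ell|=\sqrt{1+|z|^2},\quad \Gamma=\{\ell=0\}.
\end{equation}
The polynomial $\ell$ is harmonic, and $\Gamma$ is a hyperbolic paraboloid.
The word \emph{invariant} will always refer to the action of
$O(20)\times O(20)$ on $(x,y)$.

\begin{theorem}\label{thm:family}
There are $\eps_0,C>0$ such that for every $\eps\in(0,\eps_0)$ equation
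\eqref{eq:L} has an invariant smooth solution in $\R^{41}$ with the following
properties:
\begin{enumerate}
\item[(i)] $\bigl|u-\log\bigl(\eps^{-1}\rho\sech(\ell/\eps)\bigr)\bigr|\le C$
on $\{|\ell|\le\rho^2\}$;
\item[(ii)] $u_{tt}<0$ and $D^2u\le C\eps^{-1}I$ in $\R^{41}$;
\item[(iii)] $u_t(z,t)\to\mp\eps^{-1}$ as $t\to\pm\infty$, for every $z$.
\end{enumerate}
\end{theorem}

By (i), $u$ is unbounded above on $\Gamma$, so it is not one-dimensional.
Theorem~\ref{thm:main} follows by taking $u(\eps X)+\log\eps$ and adding
$n-41$ dummy variables. The behavior in (i), logarithmic growth on a
hypersurface and quadratic decay away from it, is a higher-dimensional form
of the planar asymptotics found in \cite{EGLX} by complex analysis.

\subsection{Resonance and the sign of the first correction}
If $h$ has no critical points, the function $U=\log(|\nabla h|\sech h)$
satisfies
\begin{equation}\label{eq:ansatz}
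 \Delta U+e^{2U}=\Delta\log|\nabla h|-\tanh h\,\Delta h .
\end{equation}
For harmonic $h$ in the plane the right side vanishes, which is a case of
Liouville's formula. We start from $h=\ell/\eps$ and meet two difficulties.

The first is the sign of $u_{tt}$. For $h=\ell/\eps$ one has
$U_{tt}=-\eps^{-2}\sech^2h$, which is exponentially small away from $\Gamma$.
There the sign is decided by the correction $\theta$ that must be added to
$h$ to balance \eqref{eq:ansatz}. Concavity requires $\theta_{tt}$ to change
sign exactly on $\Gamma$. We prove this in Section~\ref{sec:sign} by means of
an explicit superharmonic function. Section~\ref{sec:approx} then improves
the approximation to any order in $\eps$.

The second difficulty is resonance. The operator $\partial_s^2+2\sech^2s$ has
the eigenfunction $\sech s$ with eigenvalue $1$. As a result, the linearized
equation contains a Helmholtz equation on $\Gamma$ with frequency
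$\rho/\eps$. On compact concentration sets such a problem is usually solved
for parameters that avoid the spectrum \cite{MM,DKW07}. The closest work for
the Liouville equation is that of Kowalczyk, Pistoia and Vaira \cite{KPV},
who obtain concentration on a closed planar curve along a sequence of
parameters; see also \cite{Sourdis}. Our hypersurface is not compact, so
waves can escape to infinity. In Section~\ref{sec:helmholtz} we quantify
this with a multiplier of Morawetz type \cite{Morawetz,PV}. As for the
nonlinear Helmholtz equations of \cite{GHSZ}, the decay of the waves controls
the nonlinear terms.

The rest of the linearized equation is reduced to the Poisson equation in
Section~\ref{sec:linear}. There we use a curved version of the classical
Darboux relation
\[
 (\partial_s^2+2\sech^2s)(\tanh s-\partial_s)=(\tanh s-\partial_s)\partial_s^2 ;
\]
see \cite{Deift} for such commutation formulas. Section~\ref{sec:solution}
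completes the proof of Theorem~\ref{thm:family}, and Section~\ref{sec:plane}
proves Theorem~\ref{thm:plane}.

\section{The sign of the first correction}\label{sec:sign}
Until Section~\ref{sec:plane} we work in $\R^{41}$ with the notation
\eqref{eq:notation}. The parameter $\eps$ is small, and the constants $c,C>0$
do not depend on it. All our constructions preserve invariance. We write
$\GG$ for the Newtonian potential, so that $-\Delta\GG g=g$, and we set
\[
 s=\frac{\ell}{\eps},\qquad \Lambda=\frac{\rho^2}{\eps},\qquad
 \kappa=\Delta\log\rho=38\rho^{-2}+2\rho^{-4}.
\]
Away from $\Gamma$, the right side of \eqref{eq:ansatz} for $h=s+\theta$ is
close to $\kappa-(\sgn\ell)\Delta\theta$. This dictates the equation in the
next lemma.

\begin{lemma}\label{lem:sign}
There is an invariant Lipschitz solution of $\Delta\theta_0=\kappa\sgn\ell$
such that
\begin{equation}\label{eq:theta-bounds}
 |\nabla\theta_0|\le C\rho^{-1},\qquad
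 |\theta_0|\le C\log(2+|\ell|/\rho^2).
\end{equation}
Moreover, $\partial_t^2\theta_0$ is a bounded function, and
$(\sgn\ell)\,\partial_t^2\theta_0\ge c\rho^{-4}$ on $\{0<|\ell|\le2\rho^2\}$.
\end{lemma}

\begin{proof}
\emph{A superharmonic function.} Put $\alpha=2H/\rho^2\in[-1,1]$,
$\lambda=\ell/\rho^2$, and
\[
 \Theta=\rho^4-16H\ell+20\ell^2=\rho^4(1-8\alpha\lambda+20\lambda^2).
\]
Then $\Theta\ge\rho^4-\frac45|z|^4\ge1$, and $\Theta$ is comparable to
$\rho^4+\ell^2$. We compute
\begin{gather*}
 \nabla\Theta=\bigl(4\rho^2z+(24\ell-16H)\nabla_zH,\ 40\ell-16H\bigr),\qquad
 \Delta\Theta=200+176|z|^2,\\
 \rho^{-4}|\nabla\Theta|^2
 =|z|^2(16-192\alpha\lambda+576\lambda^2)+(1600\lambda^2-448\alpha\lambda).
\end{gather*}
The two brackets are at most $36$ and $96$ times
$1-8\alpha\lambda+20\lambda^2$, respectively, because
$20-96\alpha\lambda+144\lambda^2$ and $96-320\alpha\lambda+320\lambda^2$ are
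positive. Hence $|\nabla\Theta|^2\le\frac{12}{25}\Theta\Delta\Theta$. For
$F=38\Theta^{-1}+2\Theta^{-3/2}$ this gives
\begin{equation}\label{eq:superharmonic}
 -\Delta F\ge\Bigl(\frac{38}{25}-\frac35\Theta^{-1/2}\Bigr)
 \frac{\Delta\Theta}{\Theta^2}\ge\frac{c\rho^2}{\Theta^2}.
\end{equation}
Since $F\to0$ at infinity, $F=\GG(-\Delta F)$.

\smallskip\noindent\emph{The jump relation.} On $\Gamma$ we have
$\rho^2F=\kappa$, $\Theta_t=-16H$ and
$\nabla\Theta\cdot\nabla\ell=-8H\rho^2$. Thus
$2\nabla F\cdot\nabla\ell=\rho^2F_t$ on $\Gamma$. Let $\delta_0$ be the Dirac
mass on $\R$. In the coordinates $(z,\ell)$,
\[
 \rho^2F\,\delta_0'(\ell)=\kappa\,\delta_0'(\ell)-\rho^2F_t\,\delta_0(\ell).
\]
Therefore
\begin{align*}
 \Delta(F\sgn\ell)
 &=(\sgn\ell)\Delta F+4\nabla F\cdot\nabla\ell\,\delta_0(\ell)
   +2\rho^2F\,\delta_0'(\ell)\\
 &=(\sgn\ell)\Delta F+\partial_t^2(\kappa\sgn\ell).
\end{align*}
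So $W=F\sgn\ell+\GG\bigl((\sgn\ell)\Delta F\bigr)$ solves
$\Delta W=\partial_t^2(\kappa\sgn\ell)$, and
\begin{equation}\label{eq:W}
 0<\pm W=2\,\GG\bigl(-\mathbf 1_{\{\mp\ell>0\}}\Delta F\bigr)\le2F
 \qquad\text{on }\{\pm\ell>0\}.
\end{equation}

Suppose that $0<\ell(X)\le2\rho(X)^2$. Choose a point with the same
coordinate $t$, with $x=0$ and with $|y|=4\rho(X)$. On the ball of radius
$c\rho(X)$ about it we have $\ell<0$, and $-\Delta F\ge c\rho(X)^{-6}$ by
\eqref{eq:superharmonic}. Hence $W(X)\ge c\rho(X)^{-4}$. The case $\ell<0$ is
symmetric.

\smallskip\noindent\emph{Construction of $\theta_0$.} The functions
$-\GG(\mathbf 1_{B_j}\kappa\sgn\ell)$, $j\ge1$, are invariant, and they are
odd under $(x,y,t)\mapsto(y,x,-t)$. Their gradients are bounded by
\[
 C\int_{\R^{40}}|z-z'|^{-39}\rho(z')^{-2}\dd z'\le C\rho^{-1}.
\]
Let $\theta_0$ be a locally uniform limit of a subsequence. The distribution
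$\partial_t^2\theta_0-W$ is harmonic. It equals its convolution with a fixed
radial mollifier, so it is $O(\rho^{-1})$ and must vanish.

By \eqref{eq:W}, $|\partial_t^2\theta_0|\le C(\rho^2+|\ell|)^{-2}$. The limits
of $\partial_t\theta_0$ as $t\to\pm\infty$ thus exist. They are harmonic in
$z$ and $O(\rho^{-1})$, hence zero, and so
$|\partial_t\theta_0|\le C(\rho^2+|\ell|)^{-1}$. By oddness,
$\theta_0(\cdot,0)$ vanishes somewhere on each sphere $\{|z|=\text{const}\}$,
so it is bounded. Integration in $t$ gives the second bound in
\eqref{eq:theta-bounds}.
\end{proof}

Let $\theta$ be the convolution of $\theta_0$, in the variable $t$, with a
standard even mollifier supported in $[-\eps,\eps]$. It satisfies
\eqref{eq:theta-bounds}, and
\begin{equation}\label{eq:theta}
 \Delta\theta=\kappa\chi(s),\qquad
 (\sgn\ell)\,\theta_{tt}\ge c\rho^{-4}\quad\text{if }\eps\le|\ell|\le\rho^2 .
\end{equation}
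Here $\chi$ is a fixed smooth function with $\chi(s)=\sgn s$ for $|s|\ge1$.

\section{Approximate solutions of arbitrary order}\label{sec:approx}
The geometry varies on the length scale $\rho$, and the layer around $\Gamma$
has width $\eps/\rho$. The ratio of the two is $\Lambda\ge\eps^{-1}$. We set
up weighted estimates adapted to both scales, and then gain one power of
$\eps$ at a time.

\subsection{Cells and weighted estimates}
The \emph{cell} centered at $X_0$ is the ball of radius $\rho_0/10$ about
$X_0$, where $\rho_0=\rho(X_0)$. Its coordinates are
$(\xi,\tau)\in\R^{40}\times\R$, where $\xi$ is the orthogonal projection of
$(X-X_0)/\rho_0$ to $\nabla\ell(X_0)^\perp$ and $\tau=\ell/\rho_0^2$. After
dilation by $1/\rho_0$, these charts and their inverses have uniformly
bounded derivatives. The transition maps respect the level sets of $\ell$.

Put
\[
 d=\min\{1+|s|,\Lambda\},\qquad b=1+\Lambda d^{-2}.
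\]
Then $b\le2\Lambda/d$. On each cell $b$ is comparable to a function of $\tau$
whose integral is bounded.

For a positive weight $w$ we write $F=\OO(w)$ if, in every cell,
\[
 |\partial_\tau^j\partial_\xi^\alpha F|\le C_{j,\alpha}(\Lambda/d)^jw .
\]
It suffices to check this at the center of each cell. The bounds are required
up to a finite order, chosen in advance as large as we wish. We shall make
finitely many steps, each losing finitely many derivatives, and $\eps_0$
depends on the order chosen. Weights multiply under products, and smooth
functions of $\OO(1)$ quantities are $\OO(1)$. If $F=\OO(w)$, then
$\rho\nabla F=\OO(w\Lambda/d)$. An ordinary $O(\cdot)$ denotes a bound
without derivatives.

\begin{lemma}\label{lem:poisson}
Let $w$ be a constant multiple of $\rho^{-\lambda}$, $0<\lambda<38$, and let
$g=\OO(w\rho^{-2}b)$. Then $\psi=-\GG g$ satisfies
\[
 \psi=\OO(w),\qquad\rho\nabla\psi=\OO(w),\qquad\rho^2D^2\psi=\OO(wb).
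\]
Also $\rho\nabla\theta=\OO(1)$ and $\rho^2D^2\theta=\OO(1)$.
\end{lemma}

\begin{proof}
The Newtonian kernel is locally integrable on hypersurfaces. Integrating
first over the level sets of $\ell$, we get
$\GG(\mathbf 1_Qb)\le C\GG(\mathbf 1_Q)$ for every cell $Q$. We also have
$-\Delta\rho^{-\lambda}\ge\lambda(38-\lambda)\rho^{-\lambda-2}$. Summing over
a cover by cells with bounded overlap gives
$|\psi|\le C\GG(w\rho^{-2})\le Cw$.

Work in a cell and normalize $w(X_0)=1$. The equation reads
$\psi_{\tau\tau}-\mathcal D\psi=\tilde g$, where $\tilde g=\OO(b)$. The
second-order operator $\mathcal D$ has uniformly smooth coefficients, and
each of its terms contains at most one $\tau$-derivative. Let $\psi_0$ be the
double primitive of $\tilde g$ in $\tau$, starting from the center. Then
$\psi_0$, $\partial_\tau\psi_0$ and $\mathcal D\psi_0$ are bounded together
with their $\xi$-derivatives. Differentiate
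\[
 (\partial_\tau^2-\mathcal D)(\psi-\psi_0)=\mathcal D\psi_0
\]
repeatedly in $\xi$, and use interior $W^{2,p}$ estimates with $p>41$. This
bounds $\partial_\xi^\alpha\psi$ and $\partial_\tau\partial_\xi^\alpha\psi$
near the center. The equation then gives
$|\partial_\tau^{j+2}\partial_\xi^\alpha\psi|\le C(\Lambda/d)^jb$ by
induction on $j$. The same local argument applies to $\theta-\theta(X_0)$,
with $1$ in place of $b$.
\end{proof}

We call $h$ an \emph{admissible phase} if it is invariant and
\[
 h=s+\theta+\psi,\qquad \psi=\OO(\Lambda^{-1}),\qquad
 \rho\nabla\psi=\OO(\Lambda^{-1}).
\]
For such a phase,
\begin{equation}\label{eq:phase}
 |h-s|\le C(1+|s|/\Lambda),\qquad
 \rho\nabla(h-s)=\OO(1),\qquad\rho^2D^2(h-s)=\OO(1).
\end{equation}
In particular $\sech h\le Ce^{-3|s|/4}$, $\sech h=\OO(e^{-|s|/2})$ and
$\tanh h=\OO(1)$.

\subsection{An equation along the normal flow}
Let $N=\eps\rho^{-2}\nabla\ell\cdot\nabla$, and let $\Phi_r$ be its flow.
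Then $Ns=1$, so $\Phi_r$ permutes the level sets of $\ell$, and
$Nh=1+\OO(\Lambda^{-1})$. In every cell $\Lambda N$ is a uniformly smooth
vector field. Hence the derivatives of $\Phi_r$ in cell coordinates, up to a
fixed order, are at most $Ce^{C\eps|r|}$. Under $\Phi_r$ the function $\rho$
and the volume element change by a factor at most $e^{C\eps|r|}$, and $d$ by
a factor at most $(1+|r|)e^{C\eps|r|}$.

For an admissible phase define
\begin{gather*}
 \Pi f=\frac{\int_\R(f\sech h)\circ\Phi_r\dd r}
            {\int_\R(\sech^2h)\circ\Phi_r\dd r},\\
 Kf=\cosh h\int_0^\infty\bigl((f-\Pi f\,\sech h)\sech h\bigr)\circ\Phi_r\dd r .
\end{gather*}
Then $N\Pi f=0$, and differentiation along the flow gives
\begin{equation}\label{eq:K}
 (\tanh h-N)Kf=f-\Pi f\,\sech h+(1-Nh)\tanh h\,Kf .
\end{equation}

\begin{lemma}\label{lem:K}
We have
\begin{equation}\label{eq:kernel}
 |Kf|+e^{|s|/4}|\Pi f|\sech h\le C\int_\R e^{-|r|/2}\,|f|\circ\Phi_r\dd r .
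\end{equation}
If $f=\OO(w)$, where $w$ is a product of powers of $\eps$, $\rho$ and $b$,
then $Kf=\OO(w)$ and $\rho^i(D^i\Pi f)\sech h=\OO(we^{-|s|/8})$ for
$i=0,1,2$.
\end{lemma}

\begin{proof}
The denominator of $\Pi f$ is close to $2$, and
\[
 \sech h\cdot(\sech h)\circ\Phi_r\le Ce^{-\frac34(|s|+|s+r|)}
 \le Ce^{-|s|/4-|r|/2}.
\]
This proves the bound for $\Pi f$. The integrand in $Kf$ has integral zero
over $\R$, so $\int_0^\infty$ may be replaced by $-\int_{-\infty}^0$. We do so
where $h<0$. By symmetry it is then enough to consider $h\ge0$ and $r\ge0$.
There the kernel $k_r=\cosh h/\cosh(h\circ\Phi_r)$ is at most $2e^{-3r/4}$,
and \eqref{eq:kernel} follows.

For the derivatives, note that $\partial_\tau$ is a combination of
$\Lambda N$ and $\partial_\xi$ with uniformly smooth coefficients. On
$\{h\ge0\}$ we have $\tanh h\,Nh=1+\OO(d^{-1})$, and the constant cancels in
\[
 N\log k_r=\tanh h\,Nh-(\tanh h\,Nh)\circ\Phi_r .
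\]
We may therefore differentiate under the integral signs. Apart from the
permitted powers of $\Lambda/d$, this produces only factors
$(1+|r|)^Ce^{C\eps|r|}$, and, in the terms containing $\Pi f$, factors
$(1+|s|)^Ce^{C\eps|s|}$. The exponentials above absorb them. Finally, since
$N\Pi f=0$, all derivatives of $\Pi f$ can be expressed by $\xi$-derivatives.
\end{proof}

\subsection{The iteration}
The component of the error along $\sech h$ can be removed algebraically. The
rest is removed by changing the phase.

\begin{proposition}\label{prop:approx}
Let $j\ge1$ and $w_j=\eps^j\rho^{-\min\{2j,36\}}$. For small $\eps$ there are
an admissible phase $h$ and an invariant function $\eta=\OO(\Lambda^{-2})$
such that
\[
 u_*=\log(|\nabla h|\sech h)+\eta
\]
satisfies $E:=\Delta u_*+e^{2u_*}=\OO(w_j\rho^{-2}b)$.
\end{proposition}

\begin{proof}
Put $N_h=|\nabla h|^{-2}\nabla h\cdot\nabla$ and
\[
 Q[h]=\frac{|D^2h|^2}{|\nabla h|^2}-\frac{2|D^2h\,\nabla h|^2}{|\nabla h|^4}.
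\]
Then $\Delta\log|\nabla h|=N_h\Delta h+Q[h]$, so \eqref{eq:ansatz} gives
\begin{equation}\label{eq:error}
 E=(N_h-\tanh h)\Delta h+Q[h]+\Delta\eta
 +|\nabla h|^2\sech^2h\,(e^{2\eta}-1).
\end{equation}
By \eqref{eq:phase}, $N_h-N=\OO(\Lambda^{-2})\cdot\rho\nabla$. Also,
$\rho^2Q[h]$ is a smooth function of $\Lambda^{-1}\rho\nabla h$, which is
nearly a unit vector, and of the bounded matrix $\Lambda^{-1}\rho^2D^2h$.

For $j=1$ take $h=s+\theta$ and $\eta=0$. Since $Q[s]=\kappa$,
\[
 E=\kappa\bigl(\chi'(s)+1-\chi(s)\tanh h\bigr)+\OO(\Lambda^{-1}\rho^{-2})
 =\OO\bigl(\rho^{-2}(d^{-2}+\Lambda^{-1})\bigr),
\]
as required.

Assume the assertion for $j$. Call a term \emph{negligible} if it is
$\OO(w_j\rho^{-2}(d^{-2}+\Lambda^{-1}))$. Such a term is
$\OO(w_{j+1}\rho^{-2}b)$. Set
\[
 a=-\eps^2\rho^{-2}\Pi E,\qquad g=KE,\qquad\psi=-\GG g .
\]
Lemma~\ref{lem:K} gives
$\rho^i(D^ia)\sech h=\OO(w_j\Lambda^{-1}e^{-|s|/8})$ for $i\le2$, and
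Lemma~\ref{lem:poisson} applies to $\psi$ with $w=w_j$.

First replace $\eta$ by $\eta+a\sech h$. We use the identity
\begin{multline}\label{eq:sech}
 (\Delta+2|\nabla h|^2\sech^2h)(a\sech h)\\
 =\sech h\,\bigl[\Delta a+|\nabla h|^2a
 -\tanh h\,(2\nabla h\cdot\nabla a+a\Delta h)\bigr].
\end{multline}
As $|\nabla h|^2=\eps^{-2}\rho^2(1+\OO(\Lambda^{-1}))$, the right side is
$-\Pi E\,\sech h+\OO(w_j\rho^{-2}e^{-|s|/8})$. The remaining change in the
last term of \eqref{eq:error} is $\OO(w_j\rho^{-2}\Lambda^{-1})$. So $E$
changes by $-\Pi E\,\sech h$ and negligible terms.

Next replace $h$ by $h+\psi$, keeping the new function $\eta$ fixed. The
change in \eqref{eq:error} is $(N-\tanh h)g$ plus terms of two kinds. The
terms
\[
 (N_{h+\psi}-N)g,\qquad(N_{h+\psi}-N_h)\Delta h,\qquad Q[h+\psi]-Q[h]
\]
are $\OO(\Lambda^{-1}w_j\rho^{-2}b)$. The term
$(\tanh h-\tanh(h+\psi))\Delta(h+\psi)$ and the change in the last term of
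\eqref{eq:error} are $\OO(w_j\rho^{-2}e^{-|s|})$. All of these are
negligible. By \eqref{eq:K}, $(N-\tanh h)g=-E+\Pi E\,\sech h$ up to a
negligible term. The new error is therefore negligible. Since
$w_j\le\Lambda^{-1}$, the new $h$ and $\eta$ have the required form.
\end{proof}

\section{A Helmholtz equation on the paraboloid}\label{sec:helmholtz}
The iteration loses derivatives, because it treats $\Delta a$ in
\eqref{eq:sech} as an error. For an exact solution we must invert
$\Delta+|\nabla h|^2$ along $\Gamma$.

Equip $\Gamma$ with the metric and measure
\[
 G=\rho^2(dz^2+dH^2),\qquad\dd\nu=\rho\dd S=\rho^2\dd z,
\]
where $\dd S$ is Euclidean area. In this section $\nabla$ and $|\cdot|$ refer
to $G$, and $\dv$ is the divergence with respect to $\nu$. In the coordinates
$\xi$ of a cell centered on $\Gamma$, the metric $\rho_0^{-4}G$ is uniformly
smooth and nondegenerate. We consider
\begin{equation}\label{eq:P}
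 Pa=\eps^2\dv\bigl((I+B)\nabla a\bigr)+(1+q)a .
\end{equation}
Here $B$ is an invariant field of symmetric endomorphisms, $q$ is an
invariant function, and
\begin{equation}\label{eq:Bq}
 |\nabla^iB|+|\nabla^iq|\le C\Lambda^{-1}\rho^{-2i},\qquad i=0,1,2.
\end{equation}
Introduce the weights
\[
 \omega=(1+\eps^4t^2/\rho^2)^6,\qquad\mu=\rho^4\omega^{-2}.
\]
The factor $\omega$ will supply pointwise decay near $\{x=0\}$ and
$\{y=0\}$, where the orbits of the symmetry group are small. It satisfies
$|\nabla^i\log\omega|\le C\rho^{-2i}$ for $i\ge1$. Since $|t|\le\rho^2$ on
$\Gamma$, we also have $|\nabla\log\omega|\le C\eps^2/\rho$.

\begin{proposition}\label{prop:helmholtz}
For small $\eps$ there is a linear map $f\mapsto a$ on invariant functions
such that $Pa=f$ and
\[
 \int_\Gamma\mu^{-1}\Lambda^{-2}
 \bigl(a^2+\eps^2|\nabla a|^2+\eps^4|\nabla^2a|^2\bigr)\dd\nu
 \le C\int_\Gamma\mu^{-1}\Lambda f^2\dd\nu
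\]
whenever the right side is finite.
\end{proposition}

\begin{proof}
It suffices to prove, for invariant $\varphi\in C_c^\infty(\Gamma)$, that
\begin{equation}\label{eq:apriori}
 \int\mu\Lambda^{-1}\varphi^2\dd\nu\le C\int\mu\Lambda^2(P\varphi)^2\dd\nu .
\end{equation}
Indeed, the functional $P\varphi\mapsto\int f\varphi\dd\nu$ is then bounded
in $L^2(\mu\Lambda^2\dd\nu)$. The Riesz theorem on the closure of its domain
gives an invariant $a$, linear in $f$, with $\int aP\varphi=\int f\varphi$
and with the stated bound for $a^2$. Averaging over the group shows that the
identity holds for all test functions. Interior $H^2$ estimates on balls of
radius $\eps$ bound the derivatives.

\smallskip\noindent\emph{The multiplier.} Invariant functions on $\Gamma$
depend on $t$ and $\sigma=|x||y|$. Put $R=|z|^2=2\sqrt{t^2+\sigma^2}$. Where
$\sigma>0$, invariant vector fields lie in the plane orthogonal to the
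orbits. On this plane,
\begin{equation}\label{eq:metric}
 G=\frac{1+R}{R}\,d\sigma^2+\frac{(1+R)^2}{R}\,dt^2 ,
\end{equation}
and for invariant integrands
$\dd\nu=c\rho^2R^{-1}\sigma^{19}\dd\sigma\dd t$. For a vector $v$ in this
plane let $v_1,v_2$ be its orthonormal components along
$\partial_\sigma,\partial_t$. The field
$R\sigma\partial_\sigma=|y|^2x\cdot\partial_x+|x|^2y\cdot\partial_y$ is
smooth on $\Gamma$. Set
\[
 M_1=\omega^{-2}z\cdot\partial_z,\qquad M_2=k\sigma\partial_\sigma,\qquad
 k=\omega^{-2}R^2,\qquad\beta=\rho^{-2}\sqrt{1+\sigma^2}.
\]

The metric $G$ is a sum of nonnegative forms that are homogeneous of degrees
$2$, $4$ and $6$ in $z$. Its Lie derivative along $z\cdot\partial_z$ is thus
at least $2G$. As $|z\cdot\partial_z|\le\rho^3$, we obtain
\[
 \LL_{M_1}G\ge\omega^{-2}(2-C\eps^2\rho^2)G .
\]
Next, $k$ is nondecreasing in $\sigma$, and
$|\partial_t\log k|\le C(R^{-1}+\eps^2\rho^{-1})$. Put
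$\gamma=2\sigma/R\le1$, so that $\sigma\partial_\sigma\log R=\gamma^2$. From
\eqref{eq:metric},
\begin{align*}
 \LL_{M_2}G(v,v)
 &=\Bigl(2\partial_\sigma(k\sigma)-\frac{k\gamma^2}{1+R}\Bigr)v_1^2
 +k\gamma^2\frac{R-1}{R+1}v_2^2+\frac{2\sigma k_t}{\rho}v_1v_2\\
 &\ge k\Bigl(v_1^2+\gamma^2\frac{R-1}{R+1}v_2^2
 -C\gamma(\rho^{-1}+\eps^2)|v_1v_2|\Bigr).
\end{align*}
If $R$ exceeds a large constant $R_0$, this is at least
$\frac k2(v_1^2+\gamma^2v_2^2)$. If $R\le R_0$, it is at least $-C|v|^2$. We
take $M=M_1+c_0M_2$ with a small fixed $c_0>0$, and conclude that
\begin{equation}\label{eq:positive}
 \LL_MG(v,v)\ge c\mu(v_1^2+\beta^2|v|^2)-C\eps\mu\Lambda^{-1}|v|^2 .
\end{equation}

We also need upper bounds. For $v,v'$ in the plane above,
\begin{equation}\label{eq:Mbounds}
\begin{gathered}
 |M|\le C\mu\beta\rho^2,\qquad|\nabla^iM|\le C\mu\rho^{2-2i},\\
 |\langle\nabla_{v'}M,v\rangle|\le C\mu(|v_1|+\beta|v|)|v'| .
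\end{gathered}
\end{equation}
The first two follow from the formulas for $M_1$ and $M_2$. For the third,
note that $|\nabla M_1|\le C\omega^{-2}\rho\le C\mu\beta$ and
\[
 \nabla_{v'}M_2=v'(k\sigma)\,\partial_\sigma
 +k\sigma\nabla_{v'}\partial_\sigma .
\]
If $R\ge1$, then $|\nabla(k\sigma)|\le C\mu$, and \eqref{eq:metric} gives
$|\nabla_{v'}\partial_\sigma|\le C\rho^{-2}|v'|$. If $R\le1$, then
$\beta\ge\frac12$ and the second bound suffices.

\smallskip\noindent\emph{The commutator estimate.} Let
$v=\eps\nabla\varphi$ and, with integrals taken against $\nu$, put
\begin{gather*}
 \mathcal I=\int\mu(v_1^2+\beta^2|v|^2),\qquad
 \mathcal I'=\int\mu\beta^2\varphi^2,\\
 \mathcal J=\int\mu\Lambda^{-1}(\varphi^2+|v|^2),\qquad
 \mathcal K=\int\mu\Lambda^2(P\varphi)^2 .
\end{gather*}
Let $A=(I+B)G^{-1}$, a symmetric contravariant tensor. Integration by parts
gives
\begin{multline*}
 \int P\varphi\,(2M\varphi+\varphi\dv M)\\
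 =\int\Bigl[\eps^2(\LL_MA)(d\varphi,d\varphi)-(Mq)\varphi^2
 +\frac{\eps^2}2\varphi^2\dv\bigl((I+B)\nabla\dv M\bigr)\Bigr],
\end{multline*}
where
\[
 \eps^2(\LL_MA)(d\varphi,d\varphi)
 =-\LL_MG(v,v)+\langle(\nabla_MB)v,v\rangle-2\langle\nabla_{Bv}M,v\rangle .
\]
By \eqref{eq:Mbounds},
$|2M\varphi+\varphi\dv M|\le C\mu(\Lambda\beta|v|+|\varphi|)$, and the last
integrand is $O(\mu\Lambda^{-2}\varphi^2)$. We use \eqref{eq:Bq},
\eqref{eq:positive}, \eqref{eq:Mbounds} and $\Lambda^{-1}\le\eps$ to obtain
\begin{equation}\label{eq:I}
 c\,\mathcal I\le\sqrt{\mathcal K(\mathcal I+\eps\mathcal J)}
 +\sqrt{\eps\mathcal J(\mathcal I+\mathcal I')}+\eps\mathcal J .
\end{equation}

\smallskip\noindent\emph{The remaining terms.} For $\zeta=\mu\beta^2$ and for
$\zeta=\mu\Lambda^{-1}$ we have
\begin{align*}
 \int\zeta\bigl[(1+q)\varphi^2-\langle(I+B)v,v\rangle\bigr]
 &=\int\zeta\varphi P\varphi
 -\frac{\eps^2}2\int\varphi^2\dv\bigl((I+B)\nabla\zeta\bigr)\\
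 &=O(\mathcal K+\eps\mathcal J).
\end{align*}
Hence
\begin{equation}\label{eq:J}
 \mathcal I'\le C(\mathcal I+\mathcal K+\eps\mathcal J),\qquad
 \mathcal J\le C\int\mu\Lambda^{-1}\varphi^2+C\mathcal K .
\end{equation}
The weight $\beta$ is small near $\{\sigma=0\}$, and we compensate by an
uncertainty inequality. Let
$Y=\mu\Lambda^{-1}\rho^{-2}R\sigma\partial_\sigma$. Since $\mu\Lambda^{-1}$
is nondecreasing in $\sigma$,
\[
 \dv Y=R\rho^{-2}\sigma^{-19}\partial_\sigma(\sigma^{20}\mu\Lambda^{-1})
 \ge20R\rho^{-2}\mu\Lambda^{-1}\ge20\mu(\Lambda^{-1}-\beta^2).
\]
Also $|Y\varphi|\le\mu\beta|v_1|$. The identity
$\int\varphi^2\dv Y=-2\int\varphi\,Y\varphi$ now yields
\[
 \int\mu\Lambda^{-1}\varphi^2\le C(\mathcal I+\mathcal I').
\]
With \eqref{eq:J} this gives
$\mathcal I'+\mathcal J\le C(\mathcal I+\mathcal K)$ for small $\eps$. Then
\eqref{eq:I} gives $\mathcal I\le C\mathcal K$, and \eqref{eq:apriori}
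follows.
\end{proof}

\section{The linearized equation}\label{sec:linear}
Fix $h$, $\eta$ and $u_*$ from Proposition~\ref{prop:approx} with $j=102$.
The linearized operator is
\begin{equation}\label{eq:lin}
 L=\Delta+2e^{2u_*}=\Delta+2|\nabla h|^2\sech^2h+O(\rho^{-2}\sech^2h).
\end{equation}
From now on $\nabla$ is again Euclidean, and we write $\nabla_G$ for the
connection of the last section. Put
\[
 p=1+|t|/\rho^2,\qquad
 \Omega=\rho^{-2}p^{-3/4}\bigl(1+\eps^2\min\{|t|/\rho,\rho\}\bigr)^{12}.
\]
On $\Gamma$, the weight $\Omega$ is comparable to $\rho^{-2}\omega$. Regarded
as a function of $(\rho,t)$, it satisfies
$\rho|\partial_\rho\log(\Omega/\rho)|\le15$ and
$\rho|\partial_t\log\Omega|\le1$. Hence
\begin{equation}\label{eq:loggrad}
 \rho\,|\nabla\log(\Omega/\rho)|\le16 .
\end{equation}
We use the norms
\[
 \|f\|=\|\Omega f\|_{L^2(\R^{41})},\qquad
 \|f\|_*=\bigl\|\min\{1,\Lambda^{-1/2}(1+|s|)\}f\bigr\|,
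\]
which satisfy $\|\Lambda^{-1/2}f\|\le\|f\|_*\le\|f\|$.

\begin{lemma}\label{lem:L2}
There is a linear map $g\mapsto\psi$ with $\Delta\psi=g$ and
\begin{multline*}
 \|\rho^{-2}\psi\|+\|\rho^{-1}\nabla\psi\|+\|\Lambda^{-1/2}D^2\psi\|\\
 +\Bigl\|\frac{\Lambda^{1/4}}{1+|s|}
 \bigl(\rho^{-2}|\psi|+\rho^{-1}|\nabla\psi|\bigr)\Bigr\|\le C\|g\|_* .
\end{multline*}
\end{lemma}

\begin{proof}
In a coordinate box of a cell we have
$\sup_\tau F^2\le C\int(F^2+|FF_\tau|)\dd\tau$ and
$\int\Lambda(1+|s|)^{-2}\dd\tau\le C$. Summing over boxes gives
\begin{equation}\label{eq:trace}
 \Bigl\|\frac{\Lambda^{1/2}}{1+|s|}F\Bigr\|^2
 \le C\int\Omega^2\bigl(F^2+\rho|F||\nabla F|\bigr)\dd X .
\end{equation}
Let $m=\Omega/\rho$. On $\dot H^1(\R^{41})$ consider the form
\[
 (\Psi,\Psi')\mapsto\int\nabla(\Psi/m)\cdot\nabla(m\Psi')\dd X .
\]
On the diagonal it equals $\int|\nabla\Psi|^2-|\nabla\log m|^2\Psi^2$.
Hardy's inequality in $z\in\R^{40}$ gives
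$\int|\nabla\Psi|^2\ge19^2\int\rho^{-2}\Psi^2$. By \eqref{eq:loggrad}, the
form is bounded and coercive. Applying \eqref{eq:trace} to
$F=\rho^{-2}\Psi'/m$, we get
$|\int gm\Psi'|\le C\|g\|_*\|\nabla\Psi'\|_{L^2}$.

The Lax--Milgram lemma now gives a solution $\psi=\Psi/m$ and bounds the
first two terms. Interior $H^2$ estimates on cells bound the third. For the
last one, apply \eqref{eq:trace} to $\rho^{-2}\psi$ and to
$\Lambda^{-1/4}\rho^{-1}\nabla\psi$.
\end{proof}

We next combine the Helmholtz and Poisson equations. The former loses a
factor $\Lambda^{3/2}$, while the curvature terms that couple the two gain
only $\Lambda^{-1}$. The argument closes because the leading coupling terms
are odd in $h$.

\begin{proposition}\label{prop:inverse}
For small $\eps$ there is a linear operator $S$ on invariant functions with
$\|f\|<\infty$ such that $LSf=f$ and $\|\rho^{-2}Sf\|\le C\|f\|$.
\end{proposition}

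\begin{proof}
Extend functions on $\Gamma$ to be constant along the flow $\Phi_r$. At
$\Gamma$ the volume element is $\eps\rho^{-2}\dd\nu\dd s$, so we put
\[
 \|F\|_\Gamma^2=\int_\Gamma\Omega^2F^2\eps\rho^{-2}\dd\nu .
\]
The bounds on the flow and \eqref{eq:kernel} give
\begin{equation}\label{eq:L2K}
 \|e^{-|s|/8}F\|\le C\|F\|_\Gamma,\qquad\|\Pi f\|_\Gamma\le C\|f\|,\qquad
 \|Kf\|_*\le C\|f\|_* .
\end{equation}
For a function $a$ on $\Gamma$ let
\[
 [a]=\eps^{-2}\rho^2\bigl(|a|+\eps|\nabla_Ga|_G+\eps^2|\nabla_G^2a|_G\bigr).
\]
Then $\rho^{-2}|\partial_\xi^\alpha a|\le C\Lambda^{|\alpha|-2}[a]$ for
$|\alpha|\le2$.

\smallskip\noindent\emph{Step 1: expansion near $\Gamma$.} We claim that
there is an operator $P$ of the form \eqref{eq:P}--\eqref{eq:Bq} such that
\begin{equation}\label{eq:expansion}
 L(a\sech h)=\sech h\,\bigl(\eps^{-2}\rho^2Pa+h\,a_1+\tanh h\,a_2+a_3\bigr),
\end{equation}
where $a_1,a_2$ are constant along the flow and
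\[
 |a_1|+|a_2|\le C\Lambda^{-1}[a],\qquad|a_3|\le C\Lambda^{-2}e^{|s|/8}[a].
\]
In this step $\rho$, $\Lambda$ and $[a]$ are evaluated where the flow line
meets $\Gamma$.

We use \eqref{eq:sech} and \eqref{eq:lin}. The term $a\Delta h$ and the
remainder in \eqref{eq:lin} go into $a_3$. For $|s|\le c\Lambda$, the
function $\Delta a$ is given by a second-order operator in $\xi$ with no term
of order zero. Its coefficients are $\rho^{-2}$ times uniformly smooth
functions of $(\xi,s/\Lambda)$. Since $\nabla a$ is tangent to the level sets
of $\ell$, the coarea formula shows that
$\Delta a=\rho^2\dv\nabla_Ga$ at $s=0$, with $\dv$ as in
Section~\ref{sec:helmholtz}. Moreover,
\[
 |\nabla h|^2=|\nabla s|^2\bigl(1+2N(h-s)\bigr)+O(\rho^{-2}).
\]
Put $q_0=2N(h-s)|_\Gamma$. Taylor's formula in $s$ and \eqref{eq:phase} give
\begin{align*}
 \Delta a+|\nabla h|^2a
 ={}&\eps^{-2}\rho^2\bigl(\eps^2\dv\nabla_Ga+(1+q_0)a\bigr)+s\,a_1\\
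 &+O\bigl((1+s^2)\Lambda^{-2}[a]\bigr),
\end{align*}
where
\[
 a_1=\eps^{-2}\rho^2\bigl(\eps^2\dv(B_1\nabla_Ga)+q_1a\bigr)
\]
and $B_1,q_0,q_1$ are invariant and satisfy \eqref{eq:Bq}. We may write $a_1$
in divergence form because its first-order terms are $O(\Lambda^{-2}[a])$.

Now $s=h-h_0+O(|s|/\Lambda)$, where $h_0=h|_\Gamma$ is bounded together with
its $\xi$-derivatives. We therefore define $P$ by $B=-h_0B_1$ and
$q=q_0-h_0q_1$. Finally $\nabla h\cdot\nabla a=\nabla(h-s)\cdot\nabla a$. We
take $a_2=-2\nabla(h-s)\cdot\nabla a|_\Gamma$, and \eqref{eq:phase} shows
that the error is $O(|s|\Lambda^{-2}[a])$. This proves \eqref{eq:expansion}
for $|s|\le c\Lambda$. For $|s|\ge c\Lambda$, every term in the brackets of
\eqref{eq:sech} and \eqref{eq:expansion}, other than $a_3$, is
$O((1+|s|)e^{C\eps|s|}[a])$. The bound for $a_3$ then holds automatically.

\smallskip\noindent\emph{Step 2: the component along $\sech h$.} Given $f$,
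solve $Pa=\eps^2\rho^{-2}\Pi f$ on $\Gamma$ by
Proposition~\ref{prop:helmholtz}. In the present notation its estimate reads
\[
 \|\Lambda^{-3/2}[a]\|_\Gamma\le C\|\Pi f\|_\Gamma\le C\|f\| .
\]
Let $f_1=f-L(a\sech h)$. By \eqref{eq:expansion},
\[
 f_1=f-\Pi f\,\sech h-\sech h\,(h\,a_1+\tanh h\,a_2+a_3).
\]
Along a flow line $\dd h=(1+O(\Lambda^{-1}e^{C\eps|s|}))\dd s$. By oddness,
the integrals of $h\sech^2h$ and of $\tanh h\sech^2h$ with respect to $s$ are
$O(\Lambda^{-1})$. Thus $|\Pi f_1|\le C\Lambda^{-2}[a]$ on $\Gamma$. With
\eqref{eq:L2K} we obtain
\begin{equation}\label{eq:f1}
 \|f_1\|_*\le C\|f\|,\qquad\|\Pi f_1\,\sech h\|\le C\eps^{1/2}\|f\| .
\end{equation}

\smallskip\noindent\emph{Step 3: the remaining component.} Let $g=Kf_1$, so
that $\|g\|_*\le C\|f\|$, and solve $\Delta\psi=g$ by Lemma~\ref{lem:L2}.
Write $V=2|\nabla h|^2\sech^2h$. In the sense of distributions,
\begin{align*}
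 (\Delta+V)(\tanh h-N)\psi={}&(\tanh h-N)g-[\Delta,N]\psi\\
 &+V(N_h-N)\psi+\sech^2h\,(\Delta h)\psi .
\end{align*}
Hence $L(\tanh h-N)\psi=(\tanh h-N)g+\mathcal R$, where
\[
 |\mathcal R|\le C\Lambda^{-1}\bigl(|D^2\psi|+\rho^{-1}|\nabla\psi|\bigr)
 +C\sech^2h\,\bigl(\rho^{-1}|\nabla\psi|+\rho^{-2}|\psi|\bigr).
\]
By Lemma~\ref{lem:L2}, $\|\mathcal R\|\le C\eps^{1/4}\|f\|$.

Define $S_0f=a\sech h+(\tanh h-N)\psi$. Then $\|\rho^{-2}S_0f\|\le C\|f\|$,
and \eqref{eq:K} gives
\[
 f-LS_0f=\Pi f_1\,\sech h-(1-Nh)\tanh h\,g-\mathcal R .
\]
We have $\|\Lambda^{-1}g\|\le\eps^{1/2}\|g\|_*$. Together with \eqref{eq:f1},
this shows that $\|f-LS_0f\|\le C\eps^{1/4}\|f\|$. So $LS_0$ is invertible,
and $S=S_0(LS_0)^{-1}$ has the required properties.
\end{proof}

The symmetry turns this $L^2$ bound into pointwise decay.

\begin{lemma}\label{lem:pointwise}
Put $\|f\|_\sharp=\|f\|+\|\rho^8f\|_{L^\infty}$. For invariant $f$,
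\[
 |Sf|\le C\eps^{-45}\rho^{-6}p^{3/4}\|f\|_\sharp .
\]
\end{lemma}

\begin{proof}
Let $\varphi=Sf$ and $\|f\|_\sharp=1$. If $e^{2u_*}\le Cr^{-2}$ on $B_r(X)$,
interior estimates give
\begin{equation}\label{eq:interior}
 |\varphi(X)|\le Cr^{-41/2}\|\varphi\|_{L^2(B_r(X))}+Cr^2\sup_{B_r(X)}|f| .
\end{equation}
If $|\ell(X)|\ge\rho^2/8$, we may take $r=c\rho$. Since
$\Omega\ge\rho^{-2}p^{-3/4}$, we get
$|\varphi(X)|\le C\rho^{4-41/2}p^{3/4}+C\rho^{-6}$.

If $|\ell(X)|\le\rho^2/8$, take $r=\eps/\rho$. The ball $B_r(X)$ has at least
\[
 c(1+|x|/r)^{19}(1+|y|/r)^{19}
\]
disjoint images under the group. Also
$(r+|x|)(r+|y|)\ge\sigma+\eps^2$ and $|t|\le\rho^2$. The first term in
\eqref{eq:interior} is thus at most
\begin{align*}
 Cr^{-3/2}(\sigma+\eps^2)^{-19/2}\rho^2\Omega^{-1}
 &\le C\eps^{-45}\rho^{11/2}(1+\sigma)^{-19/2}(1+|t|/\rho)^{-12}.
\end{align*}
We have $|z|^2\le2\sigma+2|H|\le2\sigma+2|t|+\rho^2/4$. So
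$1+\sigma\ge c\rho^2$ or $|t|\ge c\rho^2$, and the last expression is at most
$C\eps^{-45}\rho^{-13/2}$. The second term in \eqref{eq:interior} is at most
$C\rho^{-10}$.
\end{proof}

\section{The solution and its concavity}\label{sec:solution}
We can now correct $u_*$ to an exact solution. The correction is too small to
disturb the sign found in Section~\ref{sec:sign}.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
\emph{Existence.} Proposition~\ref{prop:approx} with $j=102$ gives
\[
 |E|+\eps\rho^{-1}|\nabla E|\le C\eps^{101}\rho^{-36}.
\]
Since $\Omega\le C\rho^{10}p^{-3/4}$ and $\int_\R p^{-3/2}\dd t=4\rho^2$, we
have $\|E\|_\sharp\le C\eps^{101}$. The function $u=u_*+\varphi$, with
$\varphi=Sf$, solves \eqref{eq:L} if
\begin{equation}\label{eq:fixed}
 f=-E-e^{2u_*}(e^{2\varphi}-1-2\varphi).
\end{equation}
On the set of invariant $f$ with $\|f\|_\sharp\le\eps^{100}$,
Lemma~\ref{lem:pointwise} gives $|\varphi|\le C\eps^{55}\rho^{-6}p^{3/4}$. We
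also have $p\le2+\eps|s|$ and $e^{2u_*}\le C\eps^{-2}\rho^2e^{-3|s|/2}$.
Hence
\[
 e^{2u_*}|e^{2\varphi}-1|\le C\eps^{53}\rho^{-4}e^{-|s|}.
\]
By Proposition~\ref{prop:inverse} and Lemma~\ref{lem:pointwise}, the right
side of \eqref{eq:fixed} has Lipschitz constant at most $C\eps^8$ in the norm
$\|\cdot\|_\sharp$. It is a contraction of this set, so it has a fixed point.
The resulting $u$ is a locally bounded solution, hence smooth.

Apply interior $W^{2,q}$ and Schauder estimates to
$\Delta\varphi=-E-e^{2u_*}(e^{2\varphi}-1)$ on balls of radius $\eps/\rho$.
They give
\begin{equation}\label{eq:phi}
 |\varphi|+|\nabla\varphi|+|D^2\varphi|\le C\eps^{53}\rho^{-4}p^{3/4}.
\end{equation}
Property (i) follows from \eqref{eq:phase} and \eqref{eq:phi}.

\smallskip\noindent\emph{The region $|\ell|\le\rho^2$.} Write
\begin{equation}\label{eq:decomp}
 u=\log(\rho/\eps)-\log\cosh h+F_1+\varphi,\qquad h=s+\theta+F_2,
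\end{equation}
with $F_1=\log(\eps|\nabla h|/\rho)+\eta$. Both $F_i$ and $\rho\nabla F_i$
are $\OO(\Lambda^{-1})$. In a cell,
\[
 \partial_t=\rho_0^{-1}e\cdot\partial_\xi+\rho_0^{-2}\partial_\tau
\]
with a constant vector $e$, $|e|\le1$. It follows that
\[
 |\partial_t^2F_i|\le C\rho^{-2}\Lambda^{-1}+C\rho^{-4}d^{-1}
 =C\rho^{-4}(\eps+d^{-1}).
\]
On $\{|\ell|\le\rho^2\}$ we have $p\le3$, and therefore
\begin{equation}\label{eq:utt}
 -u_{tt}=h_t^2\sech^2h+\tanh h\;\theta_{tt}
 +O\bigl(\rho^{-4}(\eps+d^{-1})\bigr).
\end{equation}
In this region $|h-s|\le C$, $h_t=\eps^{-1}+O(1)$ and $|\theta_{tt}|\le C$.

Fix a large constant $s_0$. If $|s|\ge s_0$, then $d^{-1}\le s_0^{-1}+\eps$,
and by \eqref{eq:theta} the second term of \eqref{eq:utt} dominates the
error. If $|s|\le s_0$, the first term is at least $c\eps^{-2}$ and the other
two are bounded. Also $|D^2h|\le C\eps^{-1}$ and $|D^2F_1|\le C$, while the
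term $-\sech^2h\,\nabla h\otimes\nabla h$ in $D^2u$ is nonpositive. For small
$\eps$ we conclude that
\begin{equation}\label{eq:inner}
 u_{tt}\le-c_1\rho^{-4},\qquad D^2u\le C\eps^{-1}I
 \qquad\text{on }\{|\ell|\le\rho^2\},
\end{equation}
with $c_1>0$ independent of $\eps$.

\smallskip\noindent\emph{The region $\mathcal U=\{|\ell|>\rho^2\}$.} Here
$|s|\ge\Lambda$. By \eqref{eq:phi} and \eqref{eq:decomp},
\[
 e^{2u}\le Ce^{-|s|},\qquad|\nabla u|\le C|s|,\qquad
 |D^2u|\le C\eps^{-1}|\ell|^{3/4}.
\]
Let $\mathbf e$ be a unit vector. Differentiating \eqref{eq:L} twice gives
\[
 |\Delta u_{\mathbf{ee}}|\le Ce^{-|s|/2}\le Ce^{-1/(4\eps)}e^{-|\ell|}
 \qquad\text{in }\mathcal U .
\]
On the other hand $\Delta e^{-|\ell|}=\rho^2e^{-|\ell|}$ in $\mathcal U$.
Thus $u_{\mathbf{ee}}+c_1e^{-|\ell|}$ is subharmonic in $\mathcal U$ for
small $\eps$, and it is $o(|\ell|)$ at infinity. The function $|\ell|$ is
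harmonic in $\mathcal U$ and tends to infinity as $|X|\to\infty$ in
$\mathcal U$. Subtracting a small multiple of it and using the maximum
principle, we get
\[
 u_{\mathbf{ee}}+c_1e^{-|\ell|}
 \le\sup_{\partial\mathcal U}\bigl(u_{\mathbf{ee}}+c_1e^{-|\ell|}\bigr)
 \qquad\text{in }\mathcal U .
\]
By \eqref{eq:inner}, the right side is at most $C\eps^{-1}$. If $\mathbf e$
is the direction of $t$, it is nonpositive, since
$\rho^{-4}=\ell^{-2}\ge e^{-|\ell|}$ on $\partial\mathcal U$. So
$u_{tt}\le-c_1e^{-|\ell|}$ in $\mathcal U$, and (ii) is proved.

For fixed $z$, \eqref{eq:theta-bounds}, \eqref{eq:phi} and \eqref{eq:decomp}
give $u(z,t)=-|t|/\eps+o(|t|)$. Since $u$ is concave in $t$, this implies
(iii).
\end{proof}

\begin{remark}\label{rem:dimension}
A large dimension was needed in \eqref{eq:superharmonic} and in the choice of
the weights, and we have optimized neither. Suppose that $z\in\R^{n-1}$,
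replace $20\ell^2$ by $16\ell^2$ in $\Theta$, and keep only the leading terms
as $|z|\to\infty$. Then $\Theta^{-1}$ is superharmonic exactly when $n\ge7$,
and harmonic when $n=7$. This suggests that counterexamples may exist from
dimension eight on. The computation is only formal, and we do not prove such
a statement.
\end{remark}

\section{Rigidity in the plane}\label{sec:plane}
We use the trace-free and divergence-free tensor of
\cite[Section~6.3]{GLWX}, which is a real form of the Schwarzian derivative
of the developing map. The new point is that a bound on one derivative of $u$
already makes this tensor constant.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let
\[
 T=D^2u-\nabla u\otimes\nabla u+\tfrac12(|\nabla u|^2+e^{2u})I .
\]
Equation \eqref{eq:L} gives $\operatorname{tr}T=0$ and $\dv T=0$. So
$T_{22}$ and $T_{12}$ are conjugate harmonic functions. We have
\[
 T_{22}\ge\partial_{x_2}(u_{x_2})-\tfrac12u_{x_2}^2 .
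\]
Since $u_{x_2}$ is bounded, the averages of the right side over unit discs
are bounded. By the mean value property $T_{22}$ is bounded below, and hence
$T$ is constant.

The function $v=e^{-u}$ satisfies $v\Delta v-|\nabla v|^2=1$, and the
trace-free part of $D^2v$ is $-vT$. We integrate these equations as in
\cite{GLWX}. If $T=0$, then $v=A|X-X_0|^2+1/(4A)$ with $A>0$. In that case
$\log v$ is not convex on any line, contrary to $u_{x_2x_2}\le0$.

So $T\ne0$. After a scaling, there are orthonormal coordinates $(y_1,y_2)$ in
which $v_{12}=0$ and $v_{11}-v_{22}=v$. Using also $v>0$ and
$v\Delta v-|\nabla v|^2=1$, we find after a translation that
\[
 v=A\cosh y_1+B\cos y_2,\qquad A^2-B^2=1,\quad A>0 .
\]
Let $e=(\alpha,\beta)$ be the direction of $x_2$ in these coordinates. Then
\begin{align*}
 -v^2u_{ee}={}&\alpha^2A^2-\beta^2B^2\\
 &+AB\bigl((\alpha^2-\beta^2)\cosh y_1\cos y_2
 +2\alpha\beta\sinh y_1\sin y_2\bigr).
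\end{align*}
If $B\ne0$, the right side takes negative values for large $y_1$. Hence
$B=0$, and $u=\log\sech y_1$.
\end{proof}

\begin{remark}
The bound on $u_{x_2}$ cannot be dropped from Theorem~\ref{thm:plane}. Take
$h=e^{x_2}\cos x_1$ in \eqref{eq:ansatz}. Then $u=x_2+\log\sech h$ solves
\eqref{eq:L} and is not one-dimensional, although
$u_{x_2x_2}=-h^2\sech^2h-h\tanh h\le0$.
\end{remark}

\end{document}
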